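\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gc}{\mathfrak c}
\newcommand{\md}{d^{\times}}
\newcommand{\ird}{\mathrm{ird}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\fin}{\mathrm f}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

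\title[Discriminants of cubic algebras]
{A short proof of Taniguchi's theorem on discriminants of cubic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taniguchi continued to the whole plane the Dirichlet series of orders in
cubic extensions of a number field with finitely many prescribed
completions, found its residues at $1$ and $5/6$, and deduced a density
theorem. We give a direct proof, which needs no Eisenstein series,
singular orbits, local functional equations or Tauberian theorem.
The error term equals Taniguchi's over $\Q$ and is smaller over every other
number field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a number field $k$ of degree $n$, with ring of integers $\co$.
Suppose we are given a finite set $T$ of places and a tuple
$L_T=(L_v)_{v\in T}$, in which $L_v$ is a separable cubic algebra over the
completion $k_v$. Write $\mathcal C(L_T)$ for the set of isomorphism classes
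of $\co$-algebras $R$, projective of rank $3$, such that $R\otimes k$ is a
field and $R\otimes k_v\cong L_v$ for every $v\in T$. With $N(\Delta_{R/\co})$
the norm of the relative discriminant, put
\begin{align*}
\vartheta^\ird_{L_T}(s)&=\sum_{R\in\mathcal C(L_T)}
  \frac{1}{\#\aut(R)\,N(\Delta_{R/\co})^{s}},\\
h_{L_T}(X)&=\#\{R\in\mathcal C(L_T)\mid N(\Delta_{R/\co})<X\}.
\end{align*}
Our aim is a simple proof of the following theorem.

\begin{thm}\label{thm:main}
The following hold with explicit constants $\gA_{L_T}$ and $\gB_{L_T}$.
\begin{enumerate}[{\rm (1)}]
\item The series $\vartheta^\ird_{L_T}(s)$ extends meromorphically to $\C$.
In $\re(s)>1/2$ it is holomorphic apart from simple poles at $1$ and $5/6$,
whose residues are $\gA_{L_T}$ and $\gB_{L_T}$.
\item For every $\varepsilon>0$,
\[
h_{L_T}(X)=\gA_{L_T}X+\tfrac65\gB_{L_T}X^{5/6}
 +O\bigl(X^{\frac{2n}{2n+1}+\varepsilon}\bigr)\qquad(X\to\infty).
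\]
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{T2}, where the exponent in (2) is
$\frac{5n-1}{5n+1}$. Our exponent is the same for $n=1$ and smaller for
$n\ge2$. A pole with residue zero is understood to be absent.

Summing over the finitely many archimedean types, we may and do assume that
$T$ contains all infinite places. Let $T_\fin$ be the set of its finite
places. Let $\Delta_k$ be the absolute discriminant of $k$ and $\gc_k$ the
residue of $\zeta_k(s)$ at $1$. For a separable cubic $k_v$-algebra $L$ put
$\theta_L=\#\aut(L)$. When $v$ is finite, $q=q_v$ is the size of the residue
field, $\Delta_L$ is the norm of the discriminant of $L/k_v$, and
$\zeta_L(s)=\prod_i(1-q^{-f_is})^{-1}$, the $f_i$ being the residue degrees of
the factors of $L$.

\begin{thm}\label{thm:const}
We have
\[
\gA_{L_T}=\frac{\gc_k\zeta_k(2)}2\prod_{v\in T}\alpha_v(L_v),\qquad
\gB_{L_T}=\frac{\gc_k\zeta_k(1/3)}{6\Delta_k^{1/2}}\prod_{v\in T}\beta_v(L_v).
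\]
Here, for finite $v$,
\begin{align*}
\alpha_v(L)&=\frac{(1-q^{-1})(1-q^{-2})}{(1-q^{-4})(1-q^{-5})}\cdot
 \frac{\zeta_L(2)}{\theta_L\Delta_L\,\zeta_L(4)},\\
\beta_v(L)&=\frac{(1-q^{-1/3})(1-q^{-1})}{(1-q^{-10/3})(1-q^{-4})}\cdot
 \frac{\zeta_L(1/3)\zeta_L(5/3)}{\theta_L\Delta_L\,\zeta_L(2/3)\zeta_L(10/3)}.
\end{align*}
For infinite $v$ we have $\alpha_v(L)=\theta_L^{-1}$ and
\[
\beta_v(\R^3)=\frac{\sqrt3\,\Gamma(\frac13)^3}{4\pi},\qquad
\beta_v(\R\times\C)=\frac{3\,\Gamma(\frac13)^3}{4\pi},\qquad
\beta_v(\C^3)=\frac{\sqrt3\,\Gamma(\frac13)^6}{8\pi^2}.
\]
\end{thm}

These are the values computed in \cite[Section 5 and Table 1]{T2}, and they
agree with \cite[Theorem 1.1]{T1}. In the closed formula for $\gB_{L_T}$
displayed in \cite[Theorem 1.2]{T2}, the powers of $2$ and $3$ are misprinted.
The refinement by Steinitz class in \cite{T2} is a separate result, which we
do not consider.

For $k=\Q$ and $T=\{\infty\}$ the theorem goes back to Shintani
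\cite{Sh1,Sh2}. The proof in \cite{T2} rests on four substantial theories:
Wright's analysis of the adelic zeta function of binary cubic forms \cite{Wr}
(see also \cite{Ko}), the local theory of Datskovsky--Wright \cite{DW}, the
zeta functions of binary quadratic forms and of reducible cubic forms
\cite{T1}, and the Sato--Shintani version of Landau's theorem \cite{SS}.
We assume none of them. Our inputs are the Delone--Faddeev correspondence,
reduction theory and the Tamagawa number for $\mathrm{PGL}_2$, basic facts on
class fields and Hecke $L$-functions, and Bochner's tube theorem.

Several ideas are borrowed. Slicing by the first coefficient, and bounding
reducible forms by a divisor estimate, are taken from
Bhargava--Shankar--Tsimerman \cite{BST}. Shankar--Tsimerman \cite{ST} find
residues by a smooth count and exclude other poles by the $b$-function, in
the quartic case over $\Q$. These two papers are the closest in method to
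ours. Removing singular terms by a differential operator is a device of
Sato--Shintani \cite{SS}. The double Dirichlet series of Section
\ref{sec:cont} is essentially that of \cite{Sh2}, and its functional equations
are known; see \cite{KTW}. We prove its symmetry by Poisson summation on square
classes, in the manner of O'Dorney \cite{OD}, and continue it by Bochner's
theorem as in \cite{DGH}. What we add is mainly the factorization
\eqref{eq:factor}, which displays both poles at once over any $k$, the use of
one identity \eqref{eq:N} for all finite local factors, and the observation
that Plancherel's theorem alone gives a growth bound strong enough for (2).

The paper is arranged as follows. Section \ref{sec:notation} fixes measures.
In Section \ref{sec:local} we recall the parameterization of cubic algebras and
evaluate the local integrals. Section \ref{sec:global} relates the Dirichlet
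series to zeta integrals. In Section \ref{sec:res} we find the residues,
working with irreducible forms only. In Section \ref{sec:cont} we continue the
series of reducible algebras and the series of all algebras, which proves
Theorems \ref{thm:main} (1) and \ref{thm:const}. In Section \ref{sec:density}
a contour shift gives Theorem \ref{thm:main} (2).

\section{Notation and invariant measures}\label{sec:notation}

We write $s=\sigma+i\tau$. Implied constants may depend on $k$, $L_T$, a small
$\varepsilon>0$ and fixed test functions. Orders always contain $\co$, or
$\co_v$ in the local case. The function $\zeta^T(s)$ is $\zeta_k(s)$ without
its Euler factors in $T$. We denote the adeles by $\A$, put
$k_\infty=k\otimes\R$, and use normalized absolute values. Put
\[
(\lambda_v,\mu_v)=(1-q^{-1},\,1+q^{-1}),\quad(1,\pi),\quad(1,2\pi)
\]
for $v$ finite, real and complex respectively. In these three cases the measure
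$du$ on $k_v$ gives $\co_v$ volume $1$, is Lebesgue measure, and is twice
Lebesgue measure. Let $\md t=\lambda_v^{-1}dt/|t|$. Adelic measures are
products of local ones. Thus $\A/k$ has volume $\Delta_k^{1/2}$, and the idele
classes of norm one have volume $\Delta_k^{1/2}\gc_k$.

Let $G=\mathrm{GL}_2$, and let $B$ be its lower triangular subgroup, with
coordinates
\[
b(a,t,u)=\begin{pmatrix}a/t&0\\0&a/t^2\end{pmatrix}
 \begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \det b(a,t,u)=a^2t^{-3}.
\]
Let $\cK=\prod\cK_v$, where $\cK_v$ is $G(\co_v)$, $\mathrm O(2)$ or
$\mathrm U(2)$ with its invariant probability measure $d\kappa$. Locally and
globally we use the Haar measure
\[
dg=|t|^{-1}d\kappa\,\md a\,\md t\,du\qquad(g=\kappa\,b(a,t,u)).
\]
For finite $v$ it gives $\cK_v$ volume $1$. Comparing volumes of $\cK_v$, or
integrating a Gaussian, we find that on $G(k_v)$
\begin{equation}\label{eq:gauge}
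|\det g|^{-2}\textstyle\prod_{i,j}dg_{ij}=\lambda_v^2\mu_v\,dg.
\end{equation}
So the Tamagawa measure of $\mathrm{PGL}_2$ is
$\Delta_k^{-3/2}\prod_v(\lambda_v\mu_v)$ times $dg/\md a$. The Tamagawa number
is $2$ \cite{We}. Hence, for the measure $dg/\md a$,
\begin{equation}\label{eq:vol}
\operatorname{vol}\bigl(G(\A)/\A^\times G(k)\bigr)
 =2\Delta_k^{3/2}\zeta_k(2)\prod_{v\mid\infty}\mu_v^{-1}.
\end{equation}

For $g=\kappa\,b(a,t,u)\in G(\A)$ put $H(g)=|t|=|\det g|/\|ge_2\|^2$, where
$e_2={}^t(0,1)$. By reduction theory \cite{Go} there is $c\in(0,1)$ such that,
for each $g$, the number $\nu(g)$ of $\gamma\in G(k)/B(k)$ with
$H(g\gamma)\ge c$ is finite and non-zero. Let $\rho(g)=1/\nu(g)$ if $H(g)\ge c$,
and $\rho(g)=0$ otherwise. This function is invariant under scalars, under
$\cK$ on the left and under $B(k)$ on the right. For
$\gamma\in G(k)\setminus B(k)$, Hadamard's inequality and the product formula
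give $\|ge_2\|\,\|g\gamma e_2\|\ge|\det g|$, that is, $H(g)H(g\gamma)\le1$.
Therefore
\begin{equation}\label{eq:rho}
\sum_{\gamma\in G(k)/B(k)}\rho(g\gamma)=1,\qquad
\rho(g)=\begin{cases}0&H(g)<c,\\1&H(g)>1/c.\end{cases}
\end{equation}

\section{The space of binary cubic forms and local integrals}\label{sec:local}

Let $V$ be the space of forms
$x(u_1,u_2)=x_0u_1^3+x_1u_1^2u_2+x_2u_1u_2^2+x_3u_2^3$, with the action
$(gx)(u_1,u_2)=(\det g)^{-1}x((u_1,u_2)g)$. The element $b(a,t,0)$ multiplies
$x_j$ by $at^{-j}$, while $b(1,1,u)$ acts unipotently and fixes $x_0$. The
discriminant
\[
P(x)=x_1^2x_2^2-4x_0x_2^3-4x_1^3x_3+18x_0x_1x_2x_3-27x_0^2x_3^2
\]
satisfies $P(gx)=(\det g)^2P(x)$. We use the Delone--Faddeev correspondence in
the following form \cite{DF,GGS,GL}.

\begin{prop}\label{prop:DF}
Let $A$ be a principal ideal domain or a field. To a cubic $A$-algebra $R$ with
a basis $\omega_1,\omega_2$ of $R/A$, attach the form $x$ given by
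\[
1\wedge\omega\wedge\omega^2=x(u_1,u_2)\,1\wedge\omega_1\wedge\omega_2,
\qquad\omega=u_1\omega_1+u_2\omega_2 .
\]
This is a $G(A)$-equivariant bijection from isomorphism classes of algebras with
basis onto $V(A)$, compatible with base change. The discriminant of $R$ is
$P(x)$, and $\aut(R)$ is isomorphic to the stabilizer of $x$. Over a field, the
algebra of $x\ne0$ is the ring of functions on the zero scheme of $x$ in $\PP^1$.
\end{prop}

Fix a place $v$ and a separable cubic $k_v$-algebra $L$. The forms of $L$ make
up an open orbit $V_L\subset V(k_v)$. For $x\in V_L$ define
\[
Z_L(\Phi_v,s)=\int_{G(k_v)}|P(gx)|^s\Phi_v(gx)\,dg,\qquad
J_L=|P(x)|^{1/6}\int_{k_v}|x(u,1)|^{-2/3}du.
\]
The second integral converges because the zeros of $x$ are simple. A fractional
linear substitution shows that it is multiplied by $|\det g|^{-1/3}$ when $x$ is
replaced by $gx$. So neither $Z_L$ nor $J_L$ depends on $x$.

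\begin{lem}\label{lem:int}
We have
\begin{equation}\label{eq:int1}
\int_{V_L}|P(y)|^{s-1}\Phi_v(y)\,dy=\lambda_v^2\mu_v\theta_L^{-1}Z_L(\Phi_v,s).
\end{equation}
If $\Phi_v\ge0$ is $\cK_v$-invariant, then also
\begin{equation}\label{eq:int2}
\int_{V_L}|y_0|^{-2/3}\Phi_v(y)\,dy=\lambda_v^2\theta_L^{-1}J_L\,Z_L(\Phi_v,5/6).
\end{equation}
\end{lem}

\begin{proof}
The map $g\mapsto gx$ covers $V_L$ exactly $\theta_L$ times. It pulls the
invariant differential form $dy/P(y)$ back to a constant multiple of
$(\det g)^{-2}\bigwedge dg_{ij}$. Up to sign the constant may be computed at any
point of the open orbit over $\bar k_v$. At $(0,1,1,0)$ the four matrix units
give the tangent vectors $(0,1,0,0)$, $(0,0,1,0)$, $(1,2,0,0)$, $(0,0,2,1)$, so it
is $\pm1$. Now \eqref{eq:int1} follows from \eqref{eq:gauge}.

The $\cK_v$-invariant probability measure on $\PP^1(k_v)$ is
$\mu_v^{-1}\|(u,1)\|^{-2}du$. Hence
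\begin{equation}\label{eq:avg}
\int_{\cK_v}|(\kappa y)_0|^{-2/3}d\kappa
=\mu_v^{-1}\int_{k_v}|y(u,1)|^{-2/3}du=\mu_v^{-1}J_L|P(y)|^{-1/6},
\end{equation}
and \eqref{eq:int2} follows from \eqref{eq:int1} at $s=5/6$.
\end{proof}

For finite $v$ let $\eta_L(s)=\sum_R|\operatorname{disc}R|^s$, where $R$ runs over
the orders of $L$. The formulae of the next lemma are due to
Datskovsky--Wright \cite{DW}.

\begin{lem}\label{lem:finite}
For finite $v$ we have $J_L=\Delta_L^{-1/6}\zeta_L(1/3)/\zeta_L(2/3)$ and
\[
\eta_L(s)=Z_L(\mathbf 1_{V(\co_v)},s)
=\frac{\Delta_L^{-s}}{(1-q^{-4s})(1-q^{1-6s})}\cdot\frac{\zeta_L(2s)}{\zeta_L(4s)}.
\]
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer, $x$ a form of the maximal order $\co_L$, and $N_r$
the number of zeros of $x$ in $\PP^1(\co_v/\varpi^r)$. We claim that
\begin{equation}\label{eq:N}
1+z^3+(1-z^2)\sum_{r\ge1}N_rz^r=\prod_i(1+z^{f_i}).
\end{equation}
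By maximality $x\not\equiv0\bmod\varpi$, so by Proposition \ref{prop:DF} the
reduction of $x$ factors as $\varpi$ does in $\co_L$. A simple zero lifts
uniquely modulo each $\varpi^r$. A multiple zero does not lift modulo
$\varpi^2$: otherwise we could arrange $\varpi^2\mid x_0$ and $\varpi\mid x_1$,
and $\diag(\varpi^{-1},1)x$ would be integral, contrary to maximality. So for the
splitting types $(111)$, $(12)$, $(3)$, $(1^21)$, $(1^3)$ the sum $\sum N_rz^r$ is
\[
\frac{3z}{1-z},\qquad\frac z{1-z},\qquad0,\qquad\frac z{1-z}+z,\qquad z,
\]
and \eqref{eq:N} holds in each case. Its right side at $z=q^{-w}$ is
$\zeta_L(w)/\zeta_L(2w)$.

Give $\PP^1(\co_v)$ total mass $\mu_v=1+q^{-1}$. The points at which $\varpi^r$
divides $x$ have mass $N_rq^{-r}$. With $z=q^{-1/3}$, \eqref{eq:avg} gives
\[
\Delta_L^{1/6}J_L=1+z^3+\sum_{r\ge1}(z^{-2r}-z^{2-2r})N_rz^{3r},
\]
which is the left side of \eqref{eq:N}.

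An order of $L$ is determined by its image in $\co_L/\co_v=\co_v^2$. By
Proposition \ref{prop:DF}, the lattice $\co_v^2g$ is such an image exactly when
$gx$ is integral. This proves $\eta_L(s)=Z_L(\mathbf 1_{V(\co_v)},s)$. Each
lattice in $\co_v^2$ is uniquely $\varpi^j(\co_ve+\varpi^m\co_v^2)$ with
$j,m\ge0$ and $e\in\PP^1(\co_v/\varpi^m)$. In a basis beginning with $e$ its form
is $\varpi^j(\varpi^{-m}x_0,x_1,\varpi^mx_2,\varpi^{2m}x_3)$. This is integral if
and only if either $m\le j$, or $m=j+r$ with $r\ge1$ and $\varpi^r\mid x(e)$.
With $z=q^{-2s}$ we get
\begin{align*}
\Delta_L^s\eta_L(s)
&=\sum_{0\le m\le j}\#\PP^1(\co_v/\varpi^m)\,z^{2j+m}
 +\sum_{j\ge0,\ r\ge1}q^jN_rz^{3j+r}\\
&=\frac1{1-qz^3}\Bigl(\frac{1+z^3}{1-z^2}+\sum_{r\ge1}N_rz^r\Bigr),
\end{align*}
and \eqref{eq:N} applies again.
\end{proof}

\begin{lem}\label{lem:infinite}
For infinite $v$, $J_L/\theta_L$ is the number $\beta_v(L)$ of Theorem
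\ref{thm:const}.
\end{lem}

\begin{proof}
For $L=\R^3$, $\R\times\C$, $\C^3$ take $x(u,1)=u(u-1)$, $u^2+1$, $u(u-1)$.
Euler's beta integral and its complex analogue give
\[
J_L=3\,\mathrm B(\tfrac13,\tfrac13),\qquad
2^{1/3}\,\mathrm B(\tfrac12,\tfrac16),\qquad
2\pi\,\Gamma(\tfrac13)^3/\Gamma(\tfrac23)^3,
\]
while $\theta_L=6,2,6$. Now use $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ and
$\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\sqrt\pi\,\Gamma(\frac13)$.
\end{proof}

\section{Zeta integrals and Dirichlet series}\label{sec:global}

Let $F$ run over the isomorphism classes of separable cubic $k$-algebras with
$F_v=F\otimes k_v\cong L_v$ for all $v\in T$.

\begin{defn}
We put
\begin{align*}
\xi(s)&=\sum_F\frac1{\#\aut(F)}\prod_{v\notin T}\eta_{F_v}(s),\\
Z(\Phi,s)&=\int_{G(\A)/G(k)}|\det g|^{2s}\sum_{x\in V(k),\ P(x)\ne0}\Phi(gx)\,dg.
\end{align*}
Restricting to fields $F$ and to irreducible $x$ defines $\xi^\ird(s)$ and
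$Z^\ird(\Phi,s)$. We put $\xi^\rd=\xi-\xi^\ird$.
\end{defn}

These Dirichlet series have non-negative coefficients. An order $R$ of $F$ is the
same as a family of local orders, almost all maximal, and $F$ contains
$\#\aut(F)/\#\aut(R)$ orders isomorphic to $R$. Hence
\begin{equation}\label{eq:theta}
\vartheta^\ird_{L_T}(s)=\eta_T(s)\,\xi^\ird(s),\qquad
\eta_T(s)=\prod_{v\in T_\fin}\eta_{L_v}(s).
\end{equation}
By Lemma \ref{lem:finite}, $\eta_T$ is meromorphic on $\C$ and its Dirichlet
series converges absolutely for $\sigma>1/6$.

\begin{lem}\label{lem:unfold}
Let $\Phi=\prod\Phi_v$, where $\Phi_v=\mathbf 1_{V(\co_v)}$ for $v\notin T$ and
$\Phi_v$ vanishes outside $V_{L_v}$ for $v\in T$. Then
\[
Z(\Phi,s)=\xi(s)\prod_{v\in T}Z_{L_v}(\Phi_v,s),
\]
and likewise for $Z^\ird$ and $\xi^\ird$. This holds in $[0,\infty]$ for
$\Phi\ge0$ and real $s$, and in general when the integral converges absolutely.
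\end{lem}

\begin{proof}
By Proposition \ref{prop:DF} and the product formula, the $G(k)$-orbit of a form
$x$ with algebra $F$ contributes
$\#\aut(F)^{-1}\int_{G(\A)}|P(gx)|^s\Phi(gx)\,dg$. This integral is
$\prod_vZ_{F_v}(\Phi_v,s)$. It vanishes unless $F_v\cong L_v$ for all $v\in T$,
and Lemma \ref{lem:finite} gives the factors outside $T$.
\end{proof}

\begin{rem}
We split off $\eta_T$ in order to use test functions with compact support in
$V_{L_v}$. The characteristic function of $V(\co_v)\cap V_{L_v}$, which would give
$\vartheta^\ird_{L_T}$ directly, is not locally constant at $0$.
\end{rem}

\section{Residue formulae}\label{sec:res}

In this section $\Phi$ is as in Lemma \ref{lem:unfold}, and for $v\in T$ the
function $\Phi_v\in C_c^\infty(V_{L_v})$ is non-negative, non-zero and
$\cK_v$-invariant. Put
$\phi(y_0)=\int_{\A^3}\Phi(y_0,y_1,y_2,y_3)\,dy_1dy_2dy_3$.

\begin{lem}\label{lem:slice}
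For $g=\kappa\,b(a,t,u)$ with $|t|\ge c$ write
\[
\sum_{x\text{ irreducible}}\Phi(gx)
=\Delta_k^{-3/2}|a|^{-3}|t|^6\sum_{x_0\in k^\times}\phi(ax_0)+\cR(g).
\]
Then $\cR(g)\ll|a|^{-3-\varepsilon}|t|^{4+\varepsilon}$, and $\cR(g)=0$ when $|a|$
exceeds a constant.
\end{lem}

\begin{proof}
All terms are invariant under $\cK$ on the left and $B(k)$ on the right. So we may
take $g=h\,b(a_+,t_+,0)$, where $h$ lies in a fixed compact subset of $B(\A)$ and
the reals $a_+=|a|^{1/n}$, $t_+=|t|^{1/n}$ are embedded diagonally in $k_\infty$.
With $Y_j=t_+^j/a_+$ we have
\[
\Phi(gx)=(\Phi\circ h)(x_0/Y_0,\dots,x_3/Y_3).
\]
The functions $\Phi\circ h$ have a common compact support, finitely many possible
finite parts, and uniformly bounded derivatives. In particular there is a fixed
integer $m\ge1$ such that $\Phi(gx)\ne0$ forces each $mx_j$ to be an algebraic
integer with all conjugates $O(Y_j)$. Both sums involve only $x_0\ne0$, so both
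vanish unless $Y_0\gg1$. This is the second assertion. We now have
$1\ll Y_0\ll Y_1\ll Y_2\ll Y_3$, and $x_j$ takes $O(Y_j^n)$ values.

First we sum over all $x$ with $x_0\ne0$. Fix $x_0$ and apply Poisson summation in
$(x_1,x_2,x_3)\in k^3$. The zero frequency gives
$\Delta_k^{-3/2}|a|^{-3}|t|^6\phi(ax_0)$. The other frequencies lie in a fixed
lattice, so by rapid decay they give $O((Y_1Y_2Y_3)^nY_1^{-A})$ for any $A$. Take
$A=2n$ and sum over $x_0$. As $Y_0Y_2=Y_1^2$, the total error is $O((Y_1Y_3)^n)$.

It remains to count the reducible $x$ with $x_0\ne0$. Replacing $x$ by $mx$, we
suppose $x$ integral. Those with $x_3=0$ number $O((Y_0Y_1Y_2)^n)$. If $x_3\ne0$
and $x(r,1)=0$ with $r\in k$, then $y=x_0r$ is non-zero and
\[
y^3+x_1y^2+x_0x_2y+x_0^2x_3=0.
\]
The last three coefficients have size $O(Y_1)$, $O(Y_1^2)$, $O(Y_1^3)$. So $y$ is
an integer dividing $x_0^2x_3$, with conjugates $O(Y_1)$. Given $x_0$ and $x_3$,
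the divisor bound leaves $O(Y_1^{\varepsilon/2})$ choices for the ideal $(y)$. By
the unit theorem each has $O(\log^{n}(2+Y_1))$ generators of this size. Finally
$x_0,x_1,x_3,y$ determine $x_2$. Altogether
$\cR(g)\ll(Y_0Y_1^{1+\varepsilon}Y_3)^n=|a|^{-3-\varepsilon}|t|^{4+\varepsilon}$.
\end{proof}

\begin{prop}\label{prop:res}
The series $\xi^\ird(s)$ converges for $\sigma>1$ and is meromorphic for
$\sigma>3/4$. Its poles at $1$ and $5/6$ are at most simple, and the residues of
$\eta_T(s)\xi^\ird(s)$ there are the constants of Theorem \ref{thm:const}.
\end{prop}

\begin{proof}
By \eqref{eq:rho} we may write $Z^\ird$ as an integral over $G(\A)/B(k)$ with the
weight $\rho$. Insert Lemma \ref{lem:slice}. Since $\rho$ does not depend on $a$,
the main term factors:
\begin{equation}\label{eq:factor}
Z^\ird(\Phi,s)=\Delta_k^{-3/2}\,I(4s-3)\,E(s)
 +\int_{G(\A)/B(k)}\rho(g)|\det g|^{2s}\cR(g)\,dg,
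\end{equation}
where
\begin{align*}
I(w)&=\int_{\A^\times}|a|^w\phi(a)\,\md a
 =\zeta^T(w)\prod_{v\in T}\lambda_v^{-1}\int_{V(k_v)}|y_0|^{w-1}\Phi_v(y)\,dy,\\
E(s)&=\int_{\A^\times/k^\times}|t|^{5-6s}\int_{\A/k}\rho(b(1,t,u))\,du\,\md t .
\end{align*}
The last term of \eqref{eq:factor} is dominated by the integral of
$|a|^{4\sigma-3-\varepsilon}|t|^{3-6\sigma+\varepsilon}$ over idele classes with
$|a|\ll1$ and $|t|\ge c$. So it is holomorphic for $\sigma>3/4$.

The integral $I(w)$ converges for $\re(w)>1$, and its local factors in $T$ are
holomorphic for $\re(w)>0$. By \eqref{eq:rho}, $E(s)$ converges for $\sigma>5/6$
and equals $\Delta_k\gc_k/(6s-5)$ plus an entire function, and $E(1)$ is the
volume \eqref{eq:vol}. Thus $Z^\ird(\Phi,s)$ converges for $\sigma>1$ and continues
to $\sigma>3/4$. The pole at $1$ comes from $I$, and the pole at $5/6$ from $E$.

Now divide by $\prod_{v\in T}Z_{L_v}(\Phi_v,s)$, which is entire and is positive
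for real $s$. By Lemmas \ref{lem:unfold} and \ref{lem:int}, the residues of
$\xi^\ird$ at $1$ and $5/6$ are
\[
\mathfrak a=\frac{\gc_k\zeta_k(2)}2\prod_{v\in T}\frac1{\theta_{L_v}}
 \prod_{v\in T_\fin}\lambda_v^2\mu_v,\qquad
\mathfrak b=\frac{\gc_k\zeta^T(1/3)}{6\Delta_k^{1/2}}
 \prod_{v\in T}\frac{\lambda_vJ_{L_v}}{\theta_{L_v}}.
\]
Lemmas \ref{lem:finite} and \ref{lem:infinite} give
$\eta_T(1)\mathfrak a=\gA_{L_T}$ and $\eta_T(5/6)\mathfrak b=\gB_{L_T}$.
\end{proof}

\section{Analytic continuations}\label{sec:cont}

We treat $\xi^\rd$ first and $\xi$ afterwards.

\begin{prop}\label{prop:red}
The series $\xi^\rd(s)$ converges for $\sigma>1$ and extends meromorphically to
$\C$. In $\sigma>1/2$ it has no pole other than $s=1$. For
$3/5+\varepsilon\le\sigma\le2$ and $|\tau|\ge1$ it is $O(|\tau|^{n/5})$.
\end{prop}

Adding a place $v$ to $T$ expresses $\xi^\rd$ as a finite combination of series of
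the same kind, with coefficients $\eta_{L_v}(s)$. So in proving this proposition we
may assume that $T$ contains the places above $2$ and generators of the class group.

Identify $\cX=k^\times/k^{\times2}$ with the group of Hecke characters $\chi$ with
$\chi^2=1$. Put $\cX_v=k_v^\times/k_v^{\times2}$ and $\cX_S=\prod_{v\in S}\cX_v$.
Let $\zeta^T(z,\chi)$ be the $L$-function of $\chi$ without its factors in $T$, and
$N_\chi$ the product of the $q_v$ with $v\notin T$ at which $\chi$ ramifies. For a
function $\varphi$ on the finite group $\cX_T$ define
\[
D(\varphi;z,w)=\zeta^T(2w)\sum_{\chi\in\cX}\varphi(\chi_T)\,
 \frac{\zeta^T(z,\chi)}{\zeta^T(z+2w,\chi)}\,N_\chi^{-w}.
\]
Two characters ramified at the same places outside $T$ differ by one of the
finitely many characters unramified outside $T$. So $\sum N_\chi^{-w}$ converges for
$\re(w)>1$, and $D$ converges absolutely for $\re(z),\re(w)>1$. A hat will denote
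the unitary Fourier transform on $\cX_S$ with respect to the Hilbert symbol.

\begin{lem}\label{lem:swap}
For $\re(z),\re(w)>1$ we have $D(\varphi;z,w)=D(\hat\varphi;w,z)$.
\end{lem}

\begin{proof}
The term of $\chi$ in $D$ is $\varphi(\chi_T)\prod_{v\notin T}f_v(\chi_v)$. Put
$x=q^{-z}$ and $y=q^{-w}$. On the two unit classes of $\cX_v$ the function $f_v$
takes the values
\[
\frac{1\mp xy^2}{(1\mp x)(1-y^2)}
=\frac{1-x^2y^2}{(1-x^2)(1-y^2)}\pm\frac x{1-x^2},
\]
and on the other two classes it equals $y/(1-y^2)$. The Fourier transform fixes the
characteristic function of the unit classes. It exchanges the non-trivial character
of that subgroup, extended by zero, with the characteristic function of the
complement. So $\hat f_v$ is $f_v$ with $z$ and $w$ interchanged.

For finite $S\supset T$, the characters unramified outside $S$ form the group $U_S$
of $S$-units modulo squares, of order $2^{\#S}$. It embeds in $\cX_S$, because an
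unramified quadratic extension cannot split at generators of the class group. It is
isotropic by Hilbert reciprocity. As $\#\cX_S=\prod_{v\in S}4/|2|_v=4^{\#S}$, it is
its own annihilator. Poisson summation on the finite group $\cX_S$ gives
\[
\sum_{\chi\in U_S}\varphi(\chi_T)\prod_{v\in S\setminus T}f_v(\chi_v)
=\sum_{\chi\in U_S}\hat\varphi(\chi_T)\prod_{v\in S\setminus T}\hat f_v(\chi_v).
\]
The terms on the two sides are $O(N_\chi^{-\re(w)})$ and $O(N_\chi^{-\re(z)})$,
uniformly in $S$. Letting $S$ exhaust the places proves the lemma.
\end{proof}

We shall use three standard facts. The first is the convexity bound \cite{Ra}: in
vertical strips,
\begin{equation}\label{eq:convex}
\frac{z-1}{1+|z|}\,\zeta^T(z,\chi)\ll
\bigl(N_\chi(1+|z|)^n\bigr)^{\ell(\re(z))+\varepsilon},
\end{equation}
where $\ell(\sigma)=\max\{0,\frac{1-\sigma}2,\frac12-\sigma\}$. The second is the
functional equation
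\begin{equation}\label{eq:hecke}
\zeta^T(z,\chi)=\gamma(z,\chi_T)\,N_\chi^{1/2-z}\,\zeta^T(1-z,\chi).
\end{equation}
Here the meromorphic function $\gamma$ depends only on $\chi_T$, since quadratic
characters have root number $1$. The third is Bochner's theorem
\cite[Theorem 2.5.10]{Ho}: a holomorphic function on a connected open tube in $\C^2$
extends holomorphically to its convex hull.

\begin{proof}[Proof of Proposition \ref{prop:red}]
The algebras $F$ which are not fields are the products of $k$ with the quadratic
algebra of some $\chi\in\cX$. They have $2$ automorphisms, or $6$ if $\chi=1$. Let
$\varphi$ be the characteristic function of those $\chi_T$ which give $L_T$. It is
supported on at most one point. By Lemma \ref{lem:finite}, for $\sigma>1$,
\[
\xi^\rd(s)=\frac{\zeta^T(2s)\zeta^T(6s-1)}{\zeta^T(4s)}
\Bigl(\frac12D(\varphi;2s,s)-\frac{\varphi(1)}3\cdot\frac{\zeta^T(2s)^2}{\zeta^T(4s)}\Bigr).
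\]
So it suffices to prove the assertions for $D(\varphi;2s,s)$.

On the tube $\Omega=\{\re(w)>1+\ell(\re(z))\}$ we have $\re(z+2w)>3$. By
\eqref{eq:convex} the series for $(z-1)D$ converges locally uniformly there. By Lemma
\ref{lem:swap}, $(z-1)(w-1)D$ is then holomorphic on the union of $\Omega$ and its
mirror image under $z\leftrightarrow w$. The base of this tube contains both ends of
each line $\re(z+w)=C$ with $C>3/2$. By Bochner's theorem,
\begin{equation}\label{eq:half}
(z-1)(w-1)D(\varphi;z,w)\quad\text{is holomorphic for }\re(z+w)>3/2.
\end{equation}
At $(z,w)=(2s,s)$ this is the assertion about $\sigma>1/2$.

If $\sigma\ge3/5+\varepsilon$, then $\ell(\sigma)\le1/5-\varepsilon/2$ and
$(s,2s)\in\Omega$. So \eqref{eq:convex} gives
$D(\varphi;2s,s)=D(\hat\varphi;s,2s)\ll|\tau|^{n/5}$ in the stated range.

Finally, the map $(z,w)\mapsto(1-z,z+w-\frac12)$ preserves $\Omega$ and $z+2w$.
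Applying \eqref{eq:hecke} termwise on $\Omega$ gives
\[
D(\varphi;z,w)=\frac{\gamma(z)\,\zeta^T(2w)}{\zeta^T(2z+2w-1)}\,
D(\varphi;1-z,z+w-\tfrac12).
\]
By \eqref{eq:half} there are non-zero entire functions $p_1,p_2$ such that
$p_1(z)p_2(z+w)$ times the right side is holomorphic for $\re(w)>1$. Hence
\[
(z-1)(w-1)\,p_1(z)\,p_2(z+w)\,D(\varphi;z,w)
\]
is holomorphic on $\{\re(z+w)>3/2\}\cup\{\re(w)>1\}$, and by Bochner's theorem on
$\C^2$. The multiplier does not vanish identically on the line $(2s,s)$. So
$D(\varphi;2s,s)$ is meromorphic on $\C$.
\end{proof}

We return to an arbitrary $T$ containing the infinite places.

\begin{prop}\label{prop:all}
The series $\xi(s)$ extends meromorphically to $\C$, with no poles outside
$\{1,5/6\}$. For $-\varepsilon\le\sigma\le1+\varepsilon$ and $|\tau|\ge1$ it is
$O(|\tau|^{2n+4n\varepsilon})$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:res} and \ref{prop:red}, $\xi(s)$ converges for $\sigma>1$.
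Put $Q(y)=\prod_{v\mid\infty}|P(y)|_v$. For any Schwartz--Bruhat function
$\Psi=\prod\Psi_v$ and any $\sigma>1$,
\begin{equation}\label{eq:major}
Z(|\Psi|,\sigma)\ll\int_{V(k_\infty)}|\Psi_\infty(y)|\,Q(y)^{\sigma-1}dy,
\end{equation}
with a constant depending only on $\sigma$ and the finite part $\Psi_\fin$. Indeed,
$Z$ is unchanged when $\Psi$ is dilated by an element of $k^\times$, so we may suppose
that $\Psi_\fin$ is supported in $\prod V(\co_v)$. Then apply Lemma \ref{lem:unfold}
and \eqref{eq:int1} to each archimedean type, with $T_\fin$ empty.

The pairing $[x,y]=x_0y_3-\frac13x_1y_2+\frac13x_2y_1-x_3y_0$ satisfies
$[gx,g^\iota y]=[x,y]$, where $g^\iota=g/\det g$. With $\partial_j=\partial/\partial x_j$,
put
\[
\cD=3\partial_1^2\partial_2^2-4\partial_0\partial_2^3-4\partial_1^3\partial_3
+6\partial_0\partial_1\partial_2\partial_3-\partial_0^2\partial_3^2 .
\]
Then
\begin{equation}\label{eq:b}
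\cD e^{[x,y]}=\tfrac1{27}P(y)e^{[x,y]},\qquad
\cD P^s=p(s)P^{s-1},\quad p(s)=12s^2(36s^2-1).
\end{equation}
The first identity is immediate and shows that $\cD$ is relatively invariant. So the
second, which is the classical $b$-function identity, need only be checked at
$(0,1,1,0)$. There the five terms of $\cD$ give $12s^2(2s-1)^2$, then $32s^2(4s^2-1)$
twice, then $12s(8s+1)(2s-1)^2$ and $-4s(64s^3-96s^2+2s+3)$. Their sum is $p(s)$.

Let $\cD_\infty$ be the product of the $n$ copies of $\cD$ belonging to the embeddings
of $k$ in $\C$. It is an operator of order $4n$ on $V(k_\infty)\cong\R^{4n}$. Keep
$\Phi_\fin$ as in Section \ref{sec:res}, but take $\Phi_\infty=\cD_\infty f$, where
$f=\prod_{v\mid\infty}f_v$ and $f_v\in C_c^\infty(V_{L_v})$. Lemma \ref{lem:unfold},
\eqref{eq:int1} and integration by parts give, for $\sigma>1$,
\begin{equation}\label{eq:parts}
Z(\Phi,s)=C\,p(s-1)^n\,\xi(s)\int_{V(k_\infty)}f(y)\,Q(y)^{s-2}dy,
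\end{equation}
with a constant $C\ne0$ independent of $f$.

Let $\hat\Phi$ be the adelic Fourier transform for our pairing. By \eqref{eq:b}, both
$\Phi_\infty$ and $\hat\Phi_\infty$ vanish where $Q=0$. So Poisson summation has no
singular terms:
\[
\sum_{P(x)\ne0}\Phi(gx)=|\det g|^{-2}\sum_{P(y)\ne0}\hat\Phi(g^\iota y).
\]
Writing $Z_+$ for the part of $Z$ with $|\det g|\ge1$, we obtain
\begin{equation}\label{eq:plus}
Z(\Phi,s)=Z_+(\Phi,s)+Z_+(\hat\Phi,1-s).
\end{equation}
The integral $Z_+(\Psi,s)$ is dominated by $Z(|\Psi|,\sigma_1)$ whenever
$\sigma\le\sigma_1$. So both terms are entire, by \eqref{eq:major}. For any given $s$
we can choose $f$ so that the integral in \eqref{eq:parts} is non-zero. Hence
$p(s-1)^n\xi(s)$ is entire. The zeros of $p(s-1)$ are $5/6$, $1$ and $7/6$, and the
last lies in the region of convergence.

For the bound, let $s$ be in the stated range. Take $f=f_0Q^{-i\tau}$, with $f_0\ge0$
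fixed and non-zero. The integral in \eqref{eq:parts} is then $\gg1$, so
\eqref{eq:plus} and \eqref{eq:major} give
\[
|\tau|^{4n}|\xi(s)|\ll\int_{V(k_\infty)}\bigl(|\Phi_\infty|+|\hat\Phi_\infty|\bigr)\,Q^\varepsilon\,dy .
\]
The support of $\Phi_\infty$ lies in a fixed compact set, and its derivatives of order
$j$ are $O(|\tau|^{4n+j})$. So $\Phi_\infty$ contributes $O(|\tau|^{4n})$, and by
Plancherel's theorem
\[
\int|\hat\Phi_\infty(y)|^2\,(1+\|y\|/|\tau|)^{2j}dy\ll_j|\tau|^{8n}.
\]
Since $Q(y)\ll\|y\|^{4n}$, the Cauchy--Schwarz inequality with $j$ large gives
\[
\int|\hat\Phi_\infty|\,Q^\varepsilon dy\ll|\tau|^{4n}
\Bigl(\int_{\R^{4n}}\frac{\|y\|^{8n\varepsilon}\,dy}{(1+\|y\|/|\tau|)^{2j}}\Bigr)^{1/2}
\ll|\tau|^{6n+4n\varepsilon}.\qedhere
\]
\end{proof}

Since $\xi^\ird=\xi-\xi^\rd$, Theorem \ref{thm:main} (1) and Theorem \ref{thm:const}
follow from \eqref{eq:theta} and Propositions \ref{prop:res}, \ref{prop:red} and
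\ref{prop:all}.

\section{The density theorem}\label{sec:density}

Write $\xi^\ird(s)=\sum a_mm^{-s}$ and put $\delta=\frac{2n}{2n+1}+\varepsilon$. As
before, $\mathfrak a$ and $\mathfrak b$ are the residues of $\xi^\ird$ at $1$ and $5/6$.

\begin{lem}\label{lem:count}
For $X\ge1$ we have
$\sum_{m<X}a_m=\mathfrak aX+\frac65\mathfrak bX^{5/6}+O(X^\delta)$.
\end{lem}

\begin{proof}
For $U\ge1$ choose a smooth non-increasing function $W$, equal to $1$ on $[0,1]$ and
to $0$ on $[1+1/U,\infty)$, with $W^{(j)}\ll_jU^j$. Its Mellin transform
$\widetilde W(s)$ differs from $1/s$ by an entire function. In
$-\varepsilon\le\sigma\le2$ the difference is $O(1/U)$, and integration by parts gives
$\widetilde W(s)\ll_j|s|^{-1}(U/|s|)^j$ for all $j\ge0$. By Mellin inversion,
\[
M(X):=\sum_ma_mW(m/X)=\frac1{2\pi i}\int_{\sigma=1+\varepsilon}
\bigl(\xi(s)-\xi^\rd(s)\bigr)\widetilde W(s)X^s\,ds.
\]
Move the line to $\sigma=-\varepsilon$ for $\xi$, and to $\sigma=3/5+\varepsilon$ for
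$\xi^\rd$. The residues at $1$ and $5/6$ combine to those of $\xi^\ird\widetilde WX^s$,
and the pole at $0$ gives $O(1)$. By Propositions \ref{prop:red} and \ref{prop:all},
\[
M(X)=\mathfrak aX+\tfrac65\mathfrak bX^{5/6}
+O\bigl(1+X/U+X^{-\varepsilon}U^{2n+4n\varepsilon}+X^{3/5+\varepsilon}U^{n/5}\bigr).
\]
Take $U=X^{1/(2n+1)}$. The error is $O(X^\delta)$, because
$\frac35+\frac n{5(2n+1)}=\frac{7n+3}{10n+5}\le\frac{2n}{2n+1}$. Since $a_m\ge0$, the
sum in the lemma lies between $M(X/(1+1/U))$ and $M(X)$, whose main terms differ by
$O(X/U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (2)}]
With the error term $O(X^\delta+X^{1/2})$, Lemma \ref{lem:count} holds for all $X>0$.
Write $\eta_T(s)=\sum e_dd^{-s}$, which converges absolutely for $\sigma>1/6$. Apply the
lemma to $X/d$, multiply by $e_d$ and sum over $d$. By \eqref{eq:theta} and Proposition
\ref{prop:res},
\[
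\sum_{R\in\mathcal C(L_T),\ N(\Delta_{R/\co})<X}\frac1{\#\aut(R)}
=\gA_{L_T}X+\tfrac65\gB_{L_T}X^{5/6}+O(X^\delta).
\]

It remains to remove the weights. They differ from $1$ only for orders in cyclic cubic
extensions $F/k$. By Lemma \ref{lem:finite}, the number of such orders with
$N(\Delta_{R/\co})<X$ is at most
\[
X^{2/3}\sum_F\prod_{v\nmid\infty}\eta_{F_v}(\tfrac23)
\le X^{2/3}\,\zeta_k(\tfrac83)\,\zeta_k(3)\,\zeta_k(\tfrac43)^3\sum_FN(\Delta_{F/k})^{-2/3}.
\]
By class field theory, $O(3^{\#S})$ of these fields have a given set $S$ of ramified
finite places. Each has $N(\Delta_{F/k})\ge\prod_{v\in S}q_v^2$. So the last sum is
$\ll\prod_v(1+3q_v^{-4/3})<\infty$. As $2/3<\delta$, the theorem follows.
\end{proof}

\end{document}
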